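\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\len}{\ell}
\title{No Constant-Factor Approximation for Vehicle Routing\\with Nonuniform Speeds, Capacities, and Depots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the routing of a fleet in which every vehicle has its own speed, capacity, and depot. All vehicles move in the same metric space and may reload at their depots. Each client must receive its whole demand at once, and the goal is to finish as early as possible. With one depot and one capacity, this is the unsplit-delivery heterogeneous capacitated vehicle routing problem (HetCVRP), which has constant-factor approximations. We prove that the general problem is NP-hard to approximate within any constant factor, even if the algorithm may enlarge all capacities and replicate all vehicles by any constant factor.

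We also determine the approximability almost exactly in terms of the number $\Delta$ of stops per tour in an optimal solution. We give a randomized $O(\log\Delta)$-approximation algorithm and show that a factor of $\Omega(\log\Delta/(\log\log\Delta)^2)$ is NP-hard for every large fixed bound on $\Delta$. For $n$ clients, we obtain hardness $\Omega(\sqrt{\log\log n}/\log\log\log n)$ unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log\log n)})$.
\end{abstract}

\section{Introduction}
\subsection{Model}

We start from the makespan routing model of \citet{GMNR} and \citet{Li} and drop two of its assumptions: that the vehicles share a depot and that they share a capacity.

\paragraph{Vehicles, tours, and routes.}
The input contains a finite set $V$ with symmetric nonnegative distances $d$ obeying the triangle inequality. A subset $V^\circ$ consists of $n$ clients. Vehicle $i\in\{1,\ldots,k\}$ has a depot $r_i\in V\setminus V^\circ$, a speed $s_i>0$, and a capacity $Q_i>0$. Client $v$ has a demand $0<q_v\le\max_iQ_i$. A tour of vehicle $i$ leaves $r_i$, visits some clients, and returns to $r_i$. It is capacity-feasible if these clients have total demand at most $Q_i$. A route is a sequence of tours, and vehicle $i$ completes a route of total length $L_i$ at time $L_i/s_i$.

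\paragraph{Multi-depot HetCVRP.}
A solution gives each vehicle a route of capacity-feasible tours so that every client lies on exactly one tour. The multi-depot heterogeneous capacitated vehicle routing problem (MD-HetCVRP) asks for a solution minimizing the makespan $\max_iL_i/s_i$. We write $\OPT$ for the minimum. For $\gamma\ge1$, a \emph{$\gamma$-augmented solution} is defined in the same way with capacities $\gamma Q_i$.

\paragraph{Locations and stops.}
Several clients may share an address. A \emph{location} is a maximal set of vertices at distance zero from one another, and the \emph{stops} of a tour are the distinct locations of its clients. Let $\Delta\le n$ be the least positive integer such that some optimal solution has at most $\Delta$ stops on every tour.

\subsection{Related work}

For identical vehicles without capacities, the makespan can be approximated within a constant both from one depot \citep{FHK} and from many depots \citep{EGKRS}. Hardness results for such min--max covering problems give small constants \citep{XuWen}.

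\citet{GMNR} introduced nonuniform speeds. They gave constant-factor algorithms for a single depot, both without capacities (HetTSP) and with a common capacity (HetCVRP), and they left multiple depots and nonuniform capacities as open directions. \citet{Li} reduced the factors to $6$ for HetTSP, to less than $7.965$ for split deliveries, and to less than $9.743$ for unsplit deliveries. Multiple depots have also been studied with the total length as the objective; see \citet{RRBS} for heterogeneous travel costs and \citet{ZSX} for split deliveries.

\citet{GMNR} also discuss a set-cover approach, which gives $O(\log n)$ for HetTSP even when every vehicle has its own unrelated metric. They point out that this generalization is as hard as set cover. Their results, and those of \citet{Li}, show that a common metric can remove the logarithm. The question is whether it always does, whatever the fleet. We are not aware of an earlier superconstant lower bound for this model in a common metric.

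\subsection{Our results}

The answer is negative.

\begin{theorem}[No constant factor]\label{thm:constant}
For all fixed integers $C\ge2$ and $\gamma\ge1$, it is NP-hard to distinguish between instances of MD-HetCVRP of the following two kinds.
\begin{enumerate}
\item[(Yes)] Some solution has makespan at most $1$ and uses at most one tour per vehicle.
\item[(No)] Every $\gamma$-augmented solution has makespan greater than $C$.
\end{enumerate}
\end{theorem}

A vehicle can execute the routes of its copies one after another. Hence the theorem also excludes constant factors when every vehicle may be replicated a constant number of times. The next two theorems quantify the loss.

\begin{theorem}[Growth of the lower bound]\label{thm:growth}
There is a constant $c>0$ with the following properties.
\begin{enumerate}
\item[(a)] For every sufficiently large fixed $\Delta_0$, it is NP-hard to approximate MD-HetCVRP within $c\log\Delta_0/(\log\log\Delta_0)^2$, even if $\Delta$ and the ratio of the largest to the smallest speed are both at most $\Delta_0$.
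\item[(b)] MD-HetCVRP has no polynomial-time approximation within $c\sqrt{\log\log n}/\log\log\log n$ unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log\log n)})$.
\end{enumerate}
\end{theorem}

\begin{theorem}[A nearly matching algorithm]\label{thm:algorithm}
There is a randomized algorithm for MD-HetCVRP that runs in expected polynomial time and always returns a solution of makespan $\ALG\le O(\log(\Delta+1))\cdot\OPT$. It does not need to know $\Delta$.
\end{theorem}

\begin{table}[htb]
\centering\small
\caption{Makespan routing with unsplit deliveries.}
\begin{tabular}{@{}lllll@{}}
\toprule
Depots & Speeds & Capacities & Approximability & Reference\\
\midrule
many & equal & none & $O(1)$ & \citet{EGKRS}\\
one & arbitrary & none & at most $6$ & \citet{Li}\\
one & arbitrary & equal & less than $9.743$ & \citet{Li}\\
many & arbitrary & arbitrary & $O(\log\Delta)$ & Theorem~\ref{thm:algorithm}\\
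 & & & $\Omega(\log\Delta/(\log\log\Delta)^2)$ & Theorem~\ref{thm:growth}\\
\bottomrule
\end{tabular}
\end{table}

The bounds agree up to a factor $O((\log\log\Delta)^2)$. As functions of $n$ they do not agree, and the lower bounds do not cover split deliveries.

\subsection{Techniques}

\paragraph{Choices that survive extra time.}
We reduce from Label Cover. The main difficulty is that extra time destroys most gadgets: a vehicle that must choose between two routes can execute both in twice the time. We encode a variable by a tree whose edges shrink geometrically toward the leaves, with a \emph{truck} at every internal node. In time $1$ a truck can serve the subtree of one child. In time $C$ it can neither leave its own subtree nor enter the subtrees of all its children. Some leaf is therefore missed by all trucks. We arrange that each label prescribes a unit-time strategy for the trucks, and that each leaf is missed by only $O(C)$ of these strategies. A missed leaf then names a short list of labels.

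\paragraph{Comparing leaves through capacities.}
To compare the lists of different trees we use \emph{couriers}, which are fast vehicles of limited capacity. Their depots must be far from the trees, since short connections would let the trucks bypass the long edges. From far away, all leaves of a tree look alike. We distinguish them by their demands instead. Each consistency test receives a rank, and higher ranks have larger parcels but smaller total demand. Couriers of a lower rank cannot lift a parcel of the test, and couriers of higher ranks carry too little in total to help. This is where unsplit deliveries are needed.

Trees with geometrically growing edges were used by \citet{CGK} to relate nonuniform $k$-center to the firefighter problem \citep{CC}, and our trucks play the role of firefighters. Comparing and decoding short lists follows the hardness proofs for set cover \citep{LY,Feige}. The ranks act like the coordinates in the hardness proofs for vector scheduling \citep{CK,Sandeep}. The new parts are a tree that yields a short list despite any constant amount of extra time, and the simulation of many coordinates by a single capacity.

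\paragraph{The algorithm.}
We first build a pool of tours that covers every client many times, using the greedy coverage scheme of \citet{ChekuriKumar} and a modified metric in the spirit of \citet{GMNR}. Sorting and grouping as in \citet{ST} replaces the covering constraints for clients by constraints of which each tour meets only $\Delta$. We satisfy them by discrepancy rounding and the Lov\'asz Local Lemma; see \citet{LLRS} for such uses of the lemma in sparse integer programs.

\subsection{Organization}
Section~\ref{sec:prelim} states the known results we use. Section~\ref{sec:reduction} describes the reduction, and Section~\ref{sec:analysis} analyzes it and proves Theorems~\ref{thm:constant} and~\ref{thm:growth}. Section~\ref{sec:algorithm} proves Theorem~\ref{thm:algorithm}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The length of a walk $T$ is $\len(T)$, and the total demand of a client set $U$ is $q(U)$. Skipping clients never makes a tour longer. We write $\log$ for the binary logarithm.

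\subsection{Label Cover}
An instance of Label Cover consists of a bipartite graph $G=(X\cup Y,E)$, alphabets $\Sigma_X$ and $\Sigma_Y$, and a map $\pi_e:\Sigma_X\to\Sigma_Y$ for each edge $e$. A labeling chooses $a_x\in\Sigma_X$ for each $x\in X$ and $a_y\in\Sigma_Y$ for each $y\in Y$. It satisfies $e=xy$ if $\pi_e(a_x)=a_y$. Applying parallel repetition \citep{Raz} to the bounded-occurrence form of the PCP theorem \citep{AS,ALMSS,Feige} gives the following standard statement.

\begin{lemma}[Label Cover]\label{lem:lc}
There is a constant $c_0\ge1$ such that, for every $0<\delta\le1/2$, a 3SAT formula of size $n_0$ can be transformed in deterministic time $n_0^{O(\log(1/\delta))}$ into a Label Cover instance whose alphabet sizes and degrees are at most $\delta^{-c_0}$. If the formula is satisfiable, some labeling satisfies all edges. Otherwise every labeling satisfies at most a $\delta$ fraction of them.
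\end{lemma}

\subsection{Routing and rounding tools}
The next four results are used only in Section~\ref{sec:algorithm}.

\begin{lemma}[Tour splitting; \citealp{HRK,AG87,AG90}]\label{lem:split}
Let $T$ be a tour from a depot $r$ through a set $U$. In polynomial time, $U$ can be partitioned into tours from $r$ in either of the following ways.
\begin{enumerate}
\item[(a)] For a given integer $b\ge1$, each tour visits at most $b$ points of $U$, and the total length is at most $\len(T)+\frac2b\sum_{v\in U}d(r,v)$.
\item[(b)] For given demands $q_v\le Q$, each tour has demand at most $Q$, and the total length is at most $\len(T)+\frac4Q\sum_{v\in U}q_vd(r,v)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Orienteering; \citealp{BBCM}]\label{lem:orient}
Given a metric, a root, a length bound, and nonnegative integer vertex weights in unary, one can find in polynomial time a closed walk from the root that respects the bound and visits at least one third of the maximum weight visited by such a walk.
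\end{lemma}

\begin{lemma}[Discrepancy rounding; \citealp{BF}]\label{lem:bf}
Let $\mathbf A$ be a $0/1$ matrix with at most $\kappa$ ones per column, and let $\mathbf x\ge0$ be rational. One can find in polynomial time an integer vector $\mathbf y\ge0$ with $\|\mathbf A\mathbf y-\mathbf A\mathbf x\|_\infty\le\kappa$.
\end{lemma}

\begin{lemma}[Local Lemma; \citealp{MT}]\label{lem:lll}
Consider finitely many events determined by independent random variables. Suppose each event has probability at most $1/(\mathrm e\theta)$ and shares variables with at most $\theta$ events, itself included, where $\theta\ge2$ is an integer. Repeatedly resampling the variables of an event that occurs reaches an outcome in which none occurs. The expected number of resamplings is at most the number of events.
\end{lemma}

\section{The reduction}\label{sec:reduction}

Given integers $C\ge2$ and $\gamma\ge1$, put
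\begin{equation}\label{eq:parameters}
N=2C+1,\qquad p=8C\gamma+1,\qquad \delta=\frac1{pN^2},\qquad
A=\lceil\delta^{-c_0}\rceil,\qquad m=\lceil N\ln A\rceil.
\end{equation}
We start from the Label Cover instance that Lemma~\ref{lem:lc} produces for this $\delta$. Its alphabet sizes and degrees are at most $A$.

\subsection{Elimination trees}
Let $F$ be the complete $N$-ary tree whose root has height $m$ and whose leaves have height $0$. We give every node $u$ a set $\Lambda(u)\subseteq\Sigma_X$, starting with $\Sigma_X$ at the root. For an internal node $u$ with children $u_1,\ldots,u_N$, choose pairwise disjoint subsets $\Lambda_1(u),\ldots,\Lambda_N(u)$ of $\Lambda(u)$, each of size $\lfloor|\Lambda(u)|/N\rfloor$, and set
\[
\Lambda(u_j)=\Lambda(u)\setminus\Lambda_j(u).
\]
A label in $\Lambda_j(u)$ is said to \emph{select} the child $u_j$ at $u$. Each label selects at most one child at each node.

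\begin{lemma}[Lists at the leaves]\label{lem:lists}
Every leaf $z$ has $|\Lambda(z)|\le N-1$. Every label in $\Sigma_X\setminus\Lambda(z)$ selects, at some ancestor of $z$, the child on the path to $z$.
\end{lemma}
\begin{proof}
For a child $u'$ of $u$, the bound $\lfloor|\Lambda(u)|/N\rfloor\ge(|\Lambda(u)|-N+1)/N$ gives
\[
|\Lambda(u')|-(N-1)\le\left(1-\frac1N\right)\bigl(|\Lambda(u)|-(N-1)\bigr).
\]
Hence $|\Lambda(z)|-(N-1)\le(1-1/N)^mA<1$, which proves the first claim. For the second, consider the first node on the path from the root to $z$ whose set omits the label. The label selects this node at its parent.
\end{proof}

\subsection{The metric and the trucks}
Put $\lambda_h=(2N)^{h-1}$ and $D=\lambda_{m+1}=(2N)^m$. The edges from a node of height $h$ to its children have length $\lambda_h$. Since $N(\lambda_h+\lambda_h)=\lambda_{h+1}$, induction on $h$ shows that
\begin{equation}\label{eq:subtree}
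\text{the subtree of a node of height $h$ has total length at most $\lambda_{h+1}$.}
\end{equation}

Build a graph $H$ from a copy $F_x$ of $F$ for each $x\in X$ and a vertex for each $y\in Y$, called the \emph{hub} $y$. For each edge $xy\in E$, join the hub $y$ to the root of $F_x$ by an edge of length $D$. If the result is disconnected, join its components at roots or hubs by edges of length $5CD$. All depots and clients will be placed at vertices of $H$, and $d$ is the shortest-path distance.

Every internal node of every $F_x$ is the depot of one \emph{truck}. A truck at height $h$ has speed $4\lambda_h$. Its capacity exceeds the total demand of the instance.

\subsection{Tests and ranks}
A \emph{pair at $y$} is a pair $(e,z)$ in which $e=xy$ is an edge of $G$ and $z$ is a leaf of $F_x$. A \emph{test at $y$} is a set of $p$ pairs at $y$ whose sets $\pi_e(\Lambda(z))$ are pairwise disjoint. We use all tests.

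There are at most $(AN^m)^p$ tests at each hub, and at most $A^{4C+3}$ vertices of $G$ lie within $4C+2$ edges of a given vertex. Let
\begin{equation}\label{eq:K}
K=A^{4C+3}(AN^m)^p.
\end{equation}
Greedy coloring gives each test a \emph{rank} in $\{1,\ldots,K\}$ such that
\begin{equation}\label{eq:ranks}
\text{distinct tests whose hubs are within $4C+2$ edges in $G$ have different ranks.}
\end{equation}
This includes distinct tests at the same hub.

\subsection{Clients and couriers}
Put $M=\gamma+1$ and $w_t=M^{2K-t}$. For each test $S$, with hub $y$ and rank $t$, add the following.
\begin{itemize}
\item For each pair $(e,z)\in S$, add $M^{2(K-t)}$ clients at the leaf $z$, each of demand $M^t$.
\item Add $M^{2(K-t)}$ \emph{couriers} with depot $y$, each of speed $4D$ and capacity $M^t$.
\end{itemize}
The clients of each pair of $S$ have total demand $w_t$, and the couriers of $S$ have total capacity $w_t$. Since $M\ge2$,
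\begin{equation}\label{eq:geometric}
\sum_{t'\ge t}w_{t'}\le2w_t.
\end{equation}
This completes the instance.

\section{Completeness, soundness, and hardness factors}\label{sec:analysis}

\subsection{Routes from a labeling}

\begin{lemma}[Completeness]\label{lem:complete}
If a labeling satisfies every edge, then there is a solution of makespan at most $1$ with at most one tour per vehicle.
\end{lemma}
\begin{proof}
Consider the truck at a node $u$ of height $h$ in $F_x$. If the label $a_x$ selects a child at $u$, the truck traverses the subtree of that child and returns. Otherwise it stays idle. By \eqref{eq:subtree}, it travels at most $2(\lambda_h+\lambda_h)=4\lambda_h$, which takes time at most $1$. Assign every client at a visited leaf to one truck that visits the leaf.

By Lemma~\ref{lem:lists}, an unvisited leaf $z$ of $F_x$ has $a_x\in\Lambda(z)$. If $(e,z)$ is a pair at $y$ with such a leaf, then $a_y=\pi_e(a_x)\in\pi_e(\Lambda(z))$. These sets are pairwise disjoint within a test, so each test has at most one pair with an unvisited leaf.

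The test has as many couriers as this pair has clients. Each courier serves one of them, which exactly fills its capacity. By \eqref{eq:subtree}, the leaf is within distance $2D$ of the hub, so the tour has length at most $4D$ and takes time at most $1$.
\end{proof}

\subsection{A labeling from routes}
Fix a $\gamma$-augmented solution of makespan at most $C$. Replacing each step by a shortest path turns every route into a closed walk in $H$ of the same length. No speed exceeds $4D$, so these walks avoid the edges of length $5CD$.

\begin{lemma}[A missed leaf]\label{lem:missed}
Each tree $F_x$ has a leaf $z_x$ that no truck visits.
\end{lemma}
\begin{proof}
The truck at a node $u$ of height $h$ travels at most $4C\lambda_h$. Every edge leaving the subtree of $u$ has length at least $\lambda_{h+1}=2N\lambda_h>4C\lambda_h$, so the truck stays in this subtree. Visiting all $N$ children of $u$ and returning takes length at least $2N\lambda_h>4C\lambda_h$. Hence the truck avoids some child of $u$, together with the subtree of that child.

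Start at the root of $F_x$ and repeatedly move to a child avoided by the truck at the current node. Let $z_x$ be the leaf reached. The trucks on this path avoid $z_x$ by construction. Every other truck stays in a subtree that does not contain $z_x$.
\end{proof}

\begin{lemma}[No test is missed entirely]\label{lem:test}
No test consists only of pairs of the form $(xy,z_x)$.
\end{lemma}
\begin{proof}
Suppose that a test $S$ with hub $y$ and rank $t$ has this form. Its clients have total demand $pw_t$, and all of them are served by couriers. We bound how much of this demand the couriers can deliver.

A courier travels at most $4CD$. Each of its nonempty tours has length at least $2D$, so it executes at most $2C$ nonempty tours. If it serves a client in $F_x$, then its hub is within distance $2CD$ of that client, and so within $2C$ edges of $x$ in $G$. Thus every courier that serves a client of $S$ has its hub within $2C+1$ edges of $y$. Any two such hubs are within $4C+2$ edges. By \eqref{eq:ranks}, these couriers come from at most one test of each rank.

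A courier of rank $t'<t$ has augmented capacity at most $\gamma M^{t-1}<M^t$, so it cannot serve any client of $S$. The couriers of one test of rank $t'\ge t$ deliver at most $2C\gamma w_{t'}$ in total. By \eqref{eq:geometric},
\[
pw_t\le2C\gamma\sum_{t'\ge t}w_{t'}\le4C\gamma w_t,
\]
which contradicts the choice of $p$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If a $\gamma$-augmented solution of makespan at most $C$ exists, then some labeling satisfies more than a $\delta$ fraction of the edges.
\end{lemma}
\begin{proof}
For $x\in X$, let $\Lambda_x=\Lambda(z_x)$ if this set is nonempty, and otherwise let $\Lambda_x$ consist of one arbitrary label. By Lemma~\ref{lem:lists}, $1\le|\Lambda_x|\le N-1$.

For each non-isolated $y\in Y$, take a maximal set $E_y$ of edges $e=xy$ whose sets $\pi_e(\Lambda_x)$ are pairwise disjoint. If $|E_y|\ge p$, then $p$ of the corresponding pairs $(e,z_x)$ form a test, contrary to Lemma~\ref{lem:test}. Hence the union $\Lambda_y$ of these sets has at most $(p-1)(N-1)$ labels. By maximality, $\Lambda_y$ meets $\pi_e(\Lambda_x)$ for every edge $e=xy$ at $y$.

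Choose $a_x\in\Lambda_x$ and $a_y\in\Lambda_y$ independently and uniformly. Every edge is satisfied with probability at least $1/((p-1)(N-1)^2)>\delta$. Some outcome satisfies at least the expected number of edges.
\end{proof}

\subsection{Size of the instance}

\begin{lemma}[Size and parameters]\label{lem:size}
The instance can be built in time polynomial in $M^K$ and the size of the Label Cover instance. Both $\Delta$ and the ratio of the largest to the smallest speed are at most $2ND$. There is a constant $c_1$ such that, for $\gamma=1$ and every $C\ge2$,
\[
\log(2ND)\le c_1C\log^2C,\qquad \log K\le c_1C^2\log^2C.
\]
\end{lemma}
\begin{proof}
Each tree has at most $2N^m\le K$ nodes, and $D\le K$. At each hub there are at most $K$ sets of $p$ pairs to examine. Each test adds at most $pM^{2K}$ clients and $M^{2K}$ couriers. This proves the time bound.

The speeds lie between $4$ and $4D$. The trucks of height $1$ can serve all clients in time $N/2$, so $\OPT\le N/2$. Every tour of an optimal solution therefore has length at most $2ND$. Distinct locations are at distance at least $1$, and hence $\Delta\le2ND$.

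For $\gamma=1$, \eqref{eq:parameters} gives $N,p=O(C)$, $\log A=O(\log C)$, and $m=O(C\log C)$. The last two bounds follow from $2ND=(2N)^{m+1}$ and \eqref{eq:K}.
\end{proof}

\subsection{Proofs of the hardness results}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
For fixed $C$ and $\gamma$, the numbers $\delta$, $M$, and $K$ are constants. By Lemmas~\ref{lem:lc} and~\ref{lem:size}, the reduction from 3SAT takes polynomial time. Satisfiable formulas give Yes instances by Lemma~\ref{lem:complete}, and unsatisfiable formulas give No instances by Lemma~\ref{lem:sound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Take $\gamma=1$. An algorithm with factor at most $C$ returns makespan at most $C$ on Yes instances and more than $C$ on No instances, so it decides the formula.

For (a), let $C=\lfloor\log\Delta_0/(c_1(\log\log\Delta_0)^2)\rfloor$. For large $\Delta_0$ we have $C\ge2$ and $\log C\le\log\log\Delta_0$. Lemma~\ref{lem:size} then gives $2ND\le\Delta_0$. The reduction is polynomial because $\Delta_0$ is fixed. This proves (a) for every $c\le1/(2c_1)$.

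For (b), consider a formula of large size $n_0$ and let
\[
C=\left\lfloor\frac{\sqrt{\log\log n_0}}{\sqrt{c_1}\,\log\log\log n_0}\right\rfloor.
\]
Then $\log K\le c_1C^2\log^2C\le\log\log n_0$, so $M^K=2^K\le n_0$. The reduction takes time $n_0^{O(\log C)}=n_0^{O(\log\log\log n_0)}$. In particular, $\log\log n\le2\log\log n_0$. The factor in (b) is increasing for large $n$, so it is at most $C$ on these instances if $c\le1/(2\sqrt{c_1})$ and $n_0$ is large. A polynomial-time algorithm with this factor would decide 3SAT in time $n_0^{O(\log\log\log n_0)}$.
\end{proof}

\subsection{Two variants of the model}

\paragraph{Distinct client locations.}
Move each client to the end of its own pendant edge of length $1/n$. No distance decreases, so No instances remain No instances. Each tour in Lemma~\ref{lem:complete} grows by at most $2$, and all speeds are at least $4$, so the makespan stays at most $3/2$. Thus the exclusion of constant factors and Theorem~\ref{thm:growth}(b) do not depend on clients sharing locations.

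\paragraph{Reloading at any depot.}
Suppose a route is a closed walk from $r_i$ that may reload at every depot. No constant factor is possible in this model either. Multiply the number of clients of every pair by $D/2$ and keep the couriers unchanged.

For completeness, a courier travels to the parent of its leaf, which is a depot within distance $D+2\lambda_m\le4D/3$. It makes $D/2$ round trips of length $2$ and goes home, for a total length below $4D$. For soundness, Lemma~\ref{lem:missed} and the bound on the reach of a courier are unchanged. No depot lies at a leaf, so each load takes length at least $2$, and a courier delivers at most $2CD$ loads. The final inequality of Lemma~\ref{lem:test} becomes $pw_tD/2\le4CD\gamma w_t$, which still contradicts $p=8C\gamma+1$.

\section{The algorithm}\label{sec:algorithm}

Fix an optimal solution with at most $\Delta$ stops per tour, and let $O_i$ be the set of clients that it assigns to vehicle $i$. The algorithm tries a makespan $B>0$ and an integer $b\ge1$. We call $(B,b)$ \emph{sufficient} if $B\ge\OPT$ and $b\ge\Delta$.

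\subsection{A route for one vehicle}

\begin{lemma}[One route]\label{lem:route}
Given a vehicle $i$ and nonnegative integer client weights $w$ in unary, one can compute in polynomial time a route of length at most $6Bs_i$ whose tours are capacity-feasible and have at most $b$ stops each. If $(B,b)$ is sufficient, its clients have weight at least $w(O_i)/3$.
\end{lemma}
\begin{proof}
Start with the metric on the locations. Attach to each location $z$ a new vertex $z'$ by an edge of length $d(r_i,z)/b$. Attach each client $v$ at $z$ with $q_v\le Q_i$ to $z'$ by an edge of length $q_vd(r_i,v)/Q_i$, and discard the other clients. Let $U$ be a set of remaining clients and $Z(U)$ its set of locations. The shortest closed walk from the location of $r_i$ through $U$ in the new metric has length
\begin{equation}\label{eq:modified}
\mathrm{TSP}_i(U)+\frac2b\sum_{z\in Z(U)}d(r_i,z)+\frac2{Q_i}\sum_{v\in U}q_vd(r_i,v),
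\end{equation}
where $\mathrm{TSP}_i(U)$ is the length of a shortest tour from $r_i$ through $U$ under $d$.

Apply Lemma~\ref{lem:orient} with length bound $3Bs_i$, and let $U$ be the set of clients visited. Deleting the pendant edges and shortcutting gives a tour $T$ through $Z(U)$. Its length plus the last two terms of \eqref{eq:modified} is at most $3Bs_i$. Split $T$ into tours with at most $b$ locations by Lemma~\ref{lem:split}(a), and split each of these into capacity-feasible tours by Lemma~\ref{lem:split}(b). This adds at most the second term of \eqref{eq:modified} and twice the third. The total is at most $6Bs_i$.

Suppose $(B,b)$ is sufficient. A tour of length $L$ in the optimal route of vehicle $i$ has at most $b$ stops, has demand at most $Q_i$, and stays within distance $L/2$ of $r_i$. It therefore contributes at most $L$ to each of the last two terms of \eqref{eq:modified} for $O_i$. Also $\mathrm{TSP}_i(O_i)\le Bs_i$. Thus \eqref{eq:modified} is at most $3Bs_i$ for $O_i$, and Lemma~\ref{lem:orient} gives $w(U)\ge w(O_i)/3$.
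\end{proof}

\subsection{A pool of tours}
Let $g=\lceil\log n\rceil+1$. Give every client weight $2^{16g}$, which is polynomial in $n$, and perform $16g$ rounds. In each round, apply Lemma~\ref{lem:route} to the vehicles one at a time. Clients already served in the round count as having weight zero and are skipped by later routes. At the end of the round, halve the weight of each client served in it.

Let $\mathcal T$ be the pool of all nonempty tours obtained, with tours from different rounds regarded as distinct. Each tour of vehicle $i$ has length at most $6Bs_i$, and together they have length at most $96gBs_i$.

\begin{lemma}[Coverage]\label{lem:pool}
If $(B,b)$ is sufficient, every client lies on at least $2g$ tours of $\mathcal T$.
\end{lemma}
\begin{proof}
Let $U$ be the set served in some round, and let $w$ be the weights at its start. The clients newly served by vehicle $i$ have weight at least $w(O_i\setminus U)/3$. Summing over $i$ gives $w(U)\ge w(V^\circ\setminus U)/3$, so $w(U)\ge w(V^\circ)/4$. The round therefore multiplies the total weight by at most $7/8$. A client served in $j$ rounds satisfies $2^{-j}\le n(7/8)^{16g}$. Since $16\log(8/7)>3$, we get $j\ge3g-\log n\ge2g$.
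\end{proof}

The algorithm discards $(B,b)$ if some client lies on fewer than $2g$ tours. We now assume that this does not happen.

\subsection{Selecting tours}
For each vehicle $i$, sort its tours by nonincreasing length and cut the list into consecutive \emph{bundles} of $g$ tours, the last possibly smaller. The longest tour of any bundle after the first is no longer than the average of the preceding bundle. Hence
\begin{equation}\label{eq:bundles}
\sum_{\text{bundles }\mathcal B\text{ of }i}\ \max_{T\in\mathcal B}\len(T)\le6Bs_i+96Bs_i=102Bs_i.
\end{equation}

Let $\omega(T,z)$ be the demand that $T$ delivers at location $z$. For each client location $z$, sort the tours that stop there by nonincreasing $\omega(T,z)$. Cut the list into consecutive \emph{groups} $\mathcal G_1,\ldots,\mathcal G_f$ of $g$ tours, the last possibly smaller. We call all groups but the last \emph{required}. Put
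\[
\kappa=b+1,\qquad \nu=\lceil2\ln(8\mathrm e\kappa^3)\rceil.
\]

\begin{lemma}[Selection]\label{lem:select}
In expected polynomial time one can select a subset of $\mathcal T$ with at least one tour from every required group and at most $\nu$ tours from every bundle.
\end{lemma}
\begin{proof}
Each tour belongs to one bundle and at most $b$ groups. Apply Lemma~\ref{lem:bf} to the incidence matrix whose rows are the bundles and required groups, with $\mathbf x_T=3\kappa/g$ for every tour $T$. Make $\mathbf y_T$ copies of $T$. Every bundle now has at most $4\kappa$ copies, and every required group has at least $2\kappa$. Designate exactly $2\kappa$ copies for each required group.

Give each bundle $4\kappa$ slots and put its copies in distinct slots. Independently draw $\nu$ uniformly random slots from each bundle, and select the tours whose copies are drawn. A required group \emph{fails} if none of its designated copies is drawn. If $n_{\mathcal B}$ of them lie in bundle $\mathcal B$, the failure probability is
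\[
\prod_{\mathcal B}\left(1-\frac{n_{\mathcal B}}{4\kappa}\right)^{\nu}\le\mathrm e^{-\nu/2}\le\frac1{8\mathrm e\kappa^3}.
\]
This event depends on the draws of at most $2\kappa$ bundles. The draws of one bundle affect at most $4\kappa b\le4\kappa^2$ such events. Lemma~\ref{lem:lll} with $\theta=8\kappa^3$ finds an outcome in which no group fails.
\end{proof}

\subsection{Reassigning the clients}
The selected tours need not contain every client. However, they have enough room at every location.

\begin{lemma}[Reassignment]\label{lem:reassign}
From the selection in Lemma~\ref{lem:select}, one can compute in polynomial time a solution of makespan at most $204\nu B$.
\end{lemma}
\begin{proof}
Fix a client location $z$ with groups $\mathcal G_1,\ldots,\mathcal G_f$. For $t<f$, take a selected tour $P_t\in\mathcal G_t$ and put $\omega_t=\omega(P_t,z)$. Then $\omega_1\ge\cdots\ge\omega_{f-1}$, and $\omega(T,z)\le\omega_t$ for every $T\in\mathcal G_{t+1}$. Process the clients at $z$ by nonincreasing demand. Assign each to the first tour $P_t$ that has so far been assigned demand less than $\omega_t$ at $z$.

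We claim that each client $v$ is assigned, and that its tour $P_t$ has $\omega_t\ge q_v$. Let $U$ be the set of clients at $z$ with demand at least $q_v$, and let $t^*$ be the number of indices $t<f$ with $\omega_t\ge q_v$. Each client of $U$ lies on at least $2g$ tours of the pool, and so on at least $g$ tours outside $\mathcal G_1$. If such a tour belongs to $\mathcal G_{t+1}$, then $\omega_t\ge q_v$, and hence $t\le t^*$. Therefore
\[
g\,q(U)\le\sum_{t=1}^{t^*}\ \sum_{T\in\mathcal G_{t+1}}\omega(T,z)\le g\sum_{t=1}^{t^*}\omega_t.
\]
The clients processed before $v$ have total demand less than $q(U)$. Some $P_t$ with $t\le t^*$ has thus received less than $\omega_t$ when $v$ is processed. This proves the claim.

Do this at every client location, and execute each selected tour $T$ twice. At each stop $z$, the first execution serves the clients assigned to $T$ there except the last one, and the second execution serves the last one. Either execution delivers at most $\omega(T,z)$ at $z$. Both are therefore capacity-feasible, and neither is longer than $T$. Every client is served exactly once. By \eqref{eq:bundles}, vehicle $i$ travels at most $2\nu\cdot102Bs_i$.
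\end{proof}

\subsection{The complete algorithm and its running time}
Let
\[
B_0=\max_{v\in V^\circ}\ \min_{i:\,Q_i\ge q_v}\frac{2d(r_i,v)}{s_i}.
\]
Then $B_0\le\OPT\le nB_0$. The upper bound follows by serving each client on its own tour, using a vehicle that attains the minimum. If $B_0=0$, this solution is optimal. Otherwise we run Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{Routing with nonuniform speeds, capacities, and depots}\label{alg:main}
\begin{algorithmic}[1]
\For{$B\in\{2^jB_0:0\le j\le\lceil\log n\rceil\}$ and $b\in\{1,\ldots,n\}$}
\State Build the pool $\mathcal T$ in $16g$ rounds, using Lemma~\ref{lem:route}.
\If{every client lies on at least $2g$ tours of $\mathcal T$}
\State Form the bundles and groups, and select tours by Lemma~\ref{lem:select}.
\State Reassign the clients by Lemma~\ref{lem:reassign} and record the solution.
\EndIf
\EndFor
\State \Return a recorded solution of least makespan.
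\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
One of the pairs tried has $\OPT\le B\le2\OPT$ and $b=\Delta$. By Lemma~\ref{lem:pool} it is not discarded. Lemma~\ref{lem:reassign} then gives
\[
\ALG\le408\left\lceil2\ln\bigl(8\mathrm e(\Delta+1)^3\bigr)\right\rceil\OPT.
\]
The algorithm tries $O(ng)$ pairs. For each of them, it makes $16gk$ calls to Lemma~\ref{lem:route} with polynomially bounded weights, and the pool has at most $16gn$ tours. Lemmas~\ref{lem:select} and~\ref{lem:reassign} hold for every pair that is not discarded, whether or not it is sufficient. The expected running time is therefore polynomial.
\end{proof}

\section{Conclusion}
Unless $\mathrm P=\mathrm{NP}$, the constant-factor guarantees for routing with nonuniform speeds cannot be extended to unsplit deliveries by fleets with arbitrary depots and capacities. The best factor achievable in randomized polynomial time is $(\log\Delta)^{1-o(1)}$, assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$.

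We leave two questions open. The first is the dependence on $n$, where our bounds are roughly $\sqrt{\log\log n}$ and $\log n$. The second is whether the same fleets admit a constant factor with split deliveries. Our reduction does not apply there, because couriers of low rank could carry large parcels in pieces.

\end{document}
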